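\documentclass[12pt,a4paper,twoside,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\M}{\mathbb M}
\newcommand{\sd}{\mathbb S^2}
\newcommand{\ov}[1]{\overline{#1}}
\let\leq=\leqslant
\let\geq=\geqslant

\begin{document}

\title[reflection principle]{A short proof of the Schwarz reflection principle
for Jenkins-Serrin type minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Sa Earp and Toubiana showed that a Jenkins-Serrin type minimal graph in
$\E(\kappa,\tau)$ or in $\sd\times\R$ continues smoothly by reflection about a
vertical geodesic of its boundary. We give a short proof of this theorem,
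working on the graph itself in a conformal parameter. It needs no Plateau
problem, no approximation and no blow-up.
\end{abstract}

\maketitle

\section{Introduction}

The argument of Schwarz reflects a minimal surface of $\R^3$ about a segment of
its boundary, provided that one has a conformal parametrization which is
continuous up to the segment. For a graph bounded by a vertical segment, no
such parametrization is given in advance. One must also rule out branch points,
and the presence of several sheets along the segment.

\smallskip

Sa Earp and Toubiana \cite[Theorem 4.1]{SE-T2} established the reflection
principle for Jenkins-Serrin type graphs in $\R^3$, in $\sd\times\R$ and in
$\E(\kappa,\tau)$ for $\kappa<0$. They approximate the graph by area minimizing
discs, reflect these discs by means of \cite{SE-T1}, and bound their curvature
by a blow-up. The last step relies on the classification of complete stable
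minimal surfaces of $\R^3$ and on the theorem of Xavier and Fujimoto about the
Gauss map.

\smallskip

We prove the same result directly, see Theorem \ref{T.main}. The point is that
only the \emph{horizontal} part of a conformal parametrization has to be
controlled at the boundary. Since the surface is a graph, one loop based at the
vertex of the domain forces this horizontal part to be constant on a whole
boundary arc, and the length-area method provides the loop. Conformality then
controls the height. Finally the Hopf lemma shows that the height is strictly
monotone on the arc, which excludes both branch points and multiple sheets.
Apart from linear elliptic theory, we use only uniformization, the theorems of
Jordan and Sard, and the interior analyticity of minimal graphs.

\smallskip

The closest earlier arguments are in $\R^3$. Lancaster \cite{Lancaster} and
Elcrat and Lancaster \cite{E-L} used conformal parameters to study radial
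limits of bounded graphs at a corner. Mazet \cite{Mazet} and Akamine and Fujino
\cite[Theorem 4.5]{A-F} used them to reflect a graph at a vertex between two
sides with infinite data. Their extensions may have branch points, which Mazet
excludes under a hypothesis on the conjugate function. Our tools are classical
too. The conjugate function of Lemma \ref{L.graph} is adapted from Jenkins and
Serrin \cite{J-S}, and the length-area argument is that of Courant and Lebesgue
\cite{Courant}. Section \ref{S.Prop} combines familiar devices from the theory
of harmonic maps and of boundary regularity, compare \cite{H-H, Nitsche}. No
result of the papers mentioned in this introduction is assumed.

\section{The homogeneous three manifolds $\E(\kappa,\tau)$}

We assume that $\kappa\leq0$ and $\tau\geq0$, or that $(\kappa,\tau)=(1,0)$. Set
$r=\sqrt{x^2+y^2}$ and $\nu=(1+\kappa r^2/4)^{-1}$. On the set of points
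$(x,y,t)$ with $1+\kappa r^2/4>0$ we consider the metric
\begin{equation*}
 g=\nu^2(dx^2+dy^2)+\big(\tau\nu(y\,dx-x\,dy)+dt\big)^2 .
\end{equation*}
For $\kappa\leq0$ this is $\E(\kappa,\tau)$, and $\E(0,0)=\R^3$. For $\kappa=1$
it is $\sd\times\R$ with one fiber removed, which is enough for our local
arguments. The projection $\Pi(x,y,t)=(x,y)$ is a Riemannian submersion over
the surface $\M(\kappa)$ of constant curvature $\kappa$, see \cite{Daniel}.

The isometries preserving the fibration act transitively. They include the
vertical translations and the rotations about the $t$-axis. So any vertical
geodesic $L$ can be taken to be the $t$-axis, and the reflection about $L$ is
then $I_L(x,y,t)=(-x,-y,t)$. Note that $g$ is Euclidean at the points of $L$,
and that the vertical plane $\{y=0\}$ is minimal.

The letter $C$ denotes positive constants, which may change from line to line.

\begin{lemma}\label{L.Laplace}
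If $R>0$ is small enough, every minimal surface $\Sigma$ immersed in $\{r<R\}$
satisfies
\begin{gather*}
 \Delta_\Sigma r^2\geq1,\qquad |\Delta_\Sigma x|+|\Delta_\Sigma y|\leq C,
 \qquad K\leq C,\\
 |\Delta_\Sigma y|\leq C\big(|y|+|\nabla_\Sigma y|\big),
\end{gather*}
where $K$ is the Gaussian curvature of $\Sigma$.
\end{lemma}

\begin{proof}
By minimality, the Laplacian on $\Sigma$ of an ambient function is the trace of
its Hessian on $T\Sigma$. The Hessians of $r^2$, $x$ and $y$ are invariant
under vertical translations, hence bounded on $\{r\leq R\}$. Along $L$ the
Hessian of $r^2$ is $2(dx^2+dy^2)$, whose trace on any plane is at least $2$.
This gives the first two inequalities, and the third follows from the Gauss
equation.

The trace of the Hessian of $y$ on a plane $P$ is a smooth function of $P$. It
vanishes when $P$ is a tangent plane of the minimal surface $\{y=0\}$. Any
plane $P$ lies at distance $O(|y|+|dy_{|P}|)$ from such a tangent plane, and
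the last inequality follows.
\end{proof}

We fix such an $R$. On $\{r\leq R\}$ the metric $g$ is uniformly equivalent to
the Euclidean one.

\section{Jenkins-Serrin type minimal surfaces}\label{S.J-S}

As in \cite{SE-T2}, a domain $\Omega\subset\M(\kappa)$ is \emph{convex} if each
point of $\partial\Omega$ lies on a complete geodesic which has $\Omega$
strictly on one side. For a graph $\Sigma$ over $\Omega$ we write
$\partial\Sigma:=\ov\Sigma\setminus\Sigma$.

Let $\Omega$ be bounded and convex, with its boundary divided by finitely many
vertices into open arcs $A_i$, $B_j$, $C_k$. A \emph{Jenkins-Serrin type
minimal surface} is a minimal graph $\Sigma$ of a function $u:\Omega\to\R$ with
boundary values $+\infty$ on each $A_i$, $-\infty$ on each $B_j$, and a
continuous function $g_k$ on each $C_k$. The conditions for its existence,
found in \cite{J-S} and extended in \cite{N-R, Pinheiro, Younes, D-M-N}, will
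play no role here.

Let $x_0$ be a vertex where the boundary data have two different one-sided
limits $a<b$ in $[-\infty,+\infty]$. We set
\begin{equation}\label{Eq.gamma}
 L:=\{x_0\}\times\R,\qquad \gamma:=\{(x_0,t)\in L,\ a\leq t\leq b\}.
\end{equation}
Thus $\gamma$ is a line, a half line or a segment. This includes all the cases
of \cite[Remark 3.1]{SE-T2}.

\smallskip

We need two consequences of the divergence form of the minimal surface
equation. They hold whatever the boundary values are.

\begin{lemma}\label{L.graph}
Let $\Omega\subset\{r<R\}$ be a convex domain with $0\in\partial\Omega$, and
let $u:\Omega\to\R$ have a minimal graph $\Sigma$.
\begin{enumerate}
\item For any $c>0$, the area of $\Sigma\cap\{|t|<c\}$ is finite.
\item If $s$ is a regular value of $u$, no component of $\{u=s\}$ is a closed
curve, or an arc with both ends tending to $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
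We use Euclidean notation in the variable $q=(x,y)$. The area element of
$\Sigma$ is $F(q,\nabla u)\,dx\,dy$, where
\begin{equation*}
 F(q,v)=\nu\sqrt{\nu^2+|v+\tau\nu\,(y,-x)|^2},\qquad v\in\R^2 .
\end{equation*}
The function $F$ is strictly convex in $v$, and $|F_v|\leq\nu$. Minimality
means that the field $Y:=F_v(q,\nabla u)$ is divergence free.

(1) By convexity, $F(q,\nabla u)\leq F(q,0)+Y\cdot\nabla u$, and $F(q,0)$ is
bounded. Exhaust $\Omega$ by convex geodesic polygons $P$. Their perimeters are
at most that of the disc $\{r<R\}$. With $u_c:=\max(-c,\min(u,c))$, the
divergence theorem gives
\begin{equation*}
 \int_{P\cap\{|u|<c\}}Y\cdot\nabla u=\int_{\partial P}u_c\,Y\cdot n\leq C,
\end{equation*}
where $n$ is the outer normal and $C$ does not depend on $P$.

(2) The field $F_v(q,0)$ is a radial function times $(y,-x)$, so it is
divergence free as well. Hence $Y-F_v(q,0)=(\psi_y,-\psi_x)$ for some function
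$\psi$ on $\Omega$. Since $\nabla\psi$ is bounded and $\Omega$ is convex,
$\psi$ is Lipschitz and has a limit at $0$. The derivative of $\psi$ in the
direction $(-u_y,u_x)$ is
\begin{equation*}
 \big(F_v(q,\nabla u)-F_v(q,0)\big)\cdot\nabla u,
\end{equation*}
which is positive where $\nabla u\neq0$, by strict convexity. So $\psi$ is
strictly monotone along a regular level curve, and such a curve cannot return
to its starting point, even if that point is $0$.
\end{proof}

\section{Main theorem}

\begin{theorem}\label{T.main}
Let $\Sigma$ be a Jenkins-Serrin type minimal surface in $\E(\kappa,\tau)$,
$\kappa\leq0$, $\tau\geq0$, or in $\sd\times\R$. Let $\gamma\subset L$ be as in
\eqref{Eq.gamma}. Then
\begin{equation*}
 S:=\Sigma\cup{\rm int}(\gamma)\cup I_L(\Sigma)
\end{equation*}
is a smooth embedded minimal surface, invariant under $I_L$ and containing
${\rm int}(\gamma)$ in its interior.
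\end{theorem}

We deduce it from a local statement which does not mention boundary data.

\begin{theorem}\label{T.local}
In the same spaces, let $\Sigma$ be the minimal graph of a function $u$ on a
convex domain $\Omega$, and let $L$ be the vertical geodesic over a point
$x_0\in\partial\Omega$. Let $p\in L\cap\ov\Sigma$, and assume that near $p$ the
set $\partial\Sigma$ is contained in $L$. Then $\Sigma\cup L\cup I_L(\Sigma)$
is a smooth embedded minimal surface in a neighborhood of $p$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T.main}]
Let $p=(x_0,t_0)$ with $a<t_0<b$. The intersection of $\Omega$ with any small
disc centered at $x_0$ is connected, and on it $u$ takes values below and above
$t_0$. Hence $p\in\ov\Sigma$. The boundary data stay away from $t_0$ near
$x_0$, so $\partial\Sigma\subset L$ near $p$, and Theorem \ref{T.local}
applies at $p$. Away from $L$ there is nothing to prove, because $\Sigma$ and
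$I_L(\Sigma)$ lie over opposite open sides of a geodesic through $x_0$.
\end{proof}

The analytic part of Theorem \ref{T.local} is the following form of the Schwarz
principle, which we prove in Section \ref{S.Prop}. Here $\D$ is the open unit
disc and $L$ is the $t$-axis. Nothing is assumed about the boundary behavior of
the height.

\begin{proposition}\label{P.reflection}
Let $X:\D\to\{r<R,\ y>0\}$ be a conformal minimal immersion. Let $J$ be an open
subset of $\partial\D$ at each point of which $r\circ X$ tends to $0$. Then the
formula $X(1/\bar z)=I_L(X(z))$ extends $X$ to a smooth conformal minimal
immersion of a neighborhood of $\D\cup J$, with $X(J)\subset L$. In particular
$t\circ X$ is strictly monotone along any arc contained in $J$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T.local}]
After an isometry, $p$ is the origin and $\Omega\subset\{y>0\}$. The statement
is local, so we replace $\Omega$ by the convex domain $\Omega\cap\{r<R\}$.
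Write $Q_\rho:=\{r\leq\rho,\ |t|\leq\rho\}$ and fix $\rho>0$ such that
\begin{equation}\label{Eq.box}
 \partial\Sigma\cap Q_{2\rho}\subset L .
\end{equation}
Then $\Lambda:=\Sigma\cap Q_\rho\cap\{r=\rho\}$ is a compact subset of $\Sigma$.

The surface $\Sigma$ is simply connected and carries the bounded, strictly
subharmonic function $r^2$. By uniformization there is a conformal
diffeomorphism $X:\D\to\Sigma$. The map $h:=\Pi\circ X$ is a homeomorphism from
$\D$ onto $\Omega$. Let $J$ be the largest open subset of $\partial\D$ at each
point of which $h$ tends to $0$. We extend $X$ across $J$ by Proposition
\ref{P.reflection}.

\medskip

\noindent\emph{Step 1: a loop at $0$ produces an arc of $J$.}

Let $\sigma\subset\D$ be a chord or a circular arc which joins two points of
$\partial\D$, and suppose that $h$ tends to $0$ at both ends of $\sigma$. Then
$h(\sigma)\cup\{0\}$ is a Jordan curve. The domain $V$ it encloses lies in
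$\Omega$, and $\ov V\cap\partial\Omega=\{0\}$. As $V$ is a component of
$\Omega\setminus h(\sigma)$, we have $V=h(D)$ for one of the two components $D$
of $\D\setminus\sigma$. When $z\in D$ tends to $\partial\D$, the point $h(z)$
stays in $V$ and leaves every compact subset of $\Omega$, so it tends to $0$.
Therefore the open arc of $\partial\D$ which bounds $D$ is contained in $J$.

\medskip

\noindent\emph{Step 2: if $X(z_n)\to p$ and $z_n\to\zeta$, then $\zeta\in J$.}

Clearly $\zeta\in\partial\D$. The function $u$ is real analytic, and it is not
constant, by \eqref{Eq.box}. By Sard's theorem we may move each $z_n$ slightly
so that $u(h(z_n))$ is a regular value. For large $n$ the point $X(z_n)$ is
interior to $Q_\rho$. If the level curve of $t$ on $\Sigma$ through this point
stayed in $\{r<\rho\}$, then by \eqref{Eq.box} it would be closed or have both
ends on $L$. Lemma \ref{L.graph} forbids this. Hence
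\begin{equation}\label{Eq.path}
 X(z_n)\ \text{is joined to}\ \Lambda\ \text{by a path in}\ \Sigma\cap Q_\rho .
\end{equation}

For $0<\delta<1$ let $\sigma_\delta:=\D\cap\{|z-\zeta|=\delta\}$, and let
$\ell(\delta)$ be the Euclidean length of $X(\sigma_\delta)\cap\{|t|<2\rho\}$.
Since $X$ is conformal, the Cauchy-Schwarz inequality and Lemma \ref{L.graph}
give
\begin{equation*}
 \int_0^1\frac{\ell(\delta)^2}{\delta}\,d\delta
 \leq C\,{\rm Area}\big(\Sigma\cap\{|t|<2\rho\}\big)<\infty .
\end{equation*}
So we can choose $\delta<{\rm dist}(\zeta,X^{-1}(\Lambda))$ with
$\ell(\delta)<\rho$.

For large $n$ the arc $\sigma_\delta$ separates $z_n$ from $X^{-1}(\Lambda)$,
so $X(\sigma_\delta)$ meets $Q_\rho$ by \eqref{Eq.path}. As
$\ell(\delta)<\rho$, the whole curve $X(\sigma_\delta)$ stays in $Q_{2\rho}$
and has length less than $\rho$. Its ends therefore converge, and the limits
lie in $\partial\Sigma\cap Q_{2\rho}\subset L$. Thus Step 1 applies to
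$\sigma_\delta$, and the loop $h(\sigma_\delta)$ lies in $\{r<\rho\}$. The
domain $V$ lies there too, so it misses the nonempty set $\Pi(\Lambda)$. It
follows that $D=\D\cap\{|z-\zeta|<\delta\}$, whence $\zeta\in J$.

\medskip

\noindent\emph{Step 3: there is exactly one sheet at $p$.}

Since $p\in\ov\Sigma$, there is a point $\zeta$ as in Step 2, and $X(\zeta)=p$
by continuity. Suppose that $\zeta'\neq\zeta$ is another one. Step 1, applied
to the chord from $\zeta$ to $\zeta'$, shows that one of the two arcs of
$\partial\D$ between them lies in $J$. On this arc $t\circ X$ is strictly
monotone, which contradicts $X(\zeta)=X(\zeta')$. Hence $z\to\zeta$ whenever
$z\in\D$ and $X(z)\to p$.

Let $N$ be a small disc containing $\zeta$, invariant under $z\mapsto1/\bar z$,
on which $X$ is an embedding. We have just shown that $X(N)$ contains all the
points of $\Sigma$ close to $p$. By symmetry it contains those of
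$I_L(\Sigma)$, and it also contains an open segment of $L$ around $p$.
Conversely $X(N)\subset\Sigma\cup L\cup I_L(\Sigma)$. So this set coincides
near $p$ with the embedded minimal disc $X(N)$.
\end{proof}

\begin{remark}
In Theorem \ref{T.main}, $\gamma$ is the whole of $\partial\Sigma\cap L$.
Indeed, suppose that $p=(x_0,t_0)\in\ov\Sigma$ with $t_0\notin[a,b]$. Theorem
\ref{T.local} applies at $p$. By its proof, near $p$ the set $\Sigma\cup L$ is
a smooth surface with boundary $L$, on which $(r,t)$ are coordinates. So for
small $\varepsilon$ the function $u-t_0$ changes sign exactly once on
$\Omega\cap\{r=\varepsilon\}$. This is impossible, since it has the same sign
near both ends of each arc of that set.
\end{remark}

\section{Proof of Proposition \ref{P.reflection}}\label{S.Prop}

The statement is local along $J$. Write $z=\xi+i\eta$ and
$B_s^+:=\{|z|<s,\ \eta>0\}$. After a M\"obius transformation, $X$ is defined on
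$B_1^+$, the function $r\circ X$ tends to $0$ at each point of $(-1,1)$, and
the extension to be studied is $X(\bar z)=I_L(X(z))$.

We regard $x,y,t,r$ as functions of $z$ and set $X^*g=E\,|dz|^2$. The flat
Laplacian is $\Delta=E\Delta_\Sigma$, and $\Delta\log E=-2KE$. Lemma
\ref{L.Laplace} gives $\Delta r^2\geq E$, and shows that for a large constant
$A$ the functions
\begin{equation*}
 r+Ar^2=\max_\theta\,(x\cos\theta+y\sin\theta+Ar^2)
 \qquad\text{and}\qquad \log E+Ar^2
\end{equation*}
are subharmonic.

\begin{lemma}\label{L.Lipschitz}
The function $E$ is bounded on $B_{1/4}^+$.
\end{lemma}

\begin{proof}
The function $r+Ar^2$ is bounded, subharmonic, and tends to $0$ on $(-1,1)$. By
the maximum principle it is at most a constant times
$\frac2\pi\arg\frac{1+z}{1-z}$, the harmonic measure of the half circle. Hence
$r\leq C\eta$ on $B_{1/2}^+$.

Fix $z=\xi+i\eta\in B_{1/4}^+$. The disc $B(z,\eta)$ lies in $B_{1/2}^+$, so
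$r\leq C\eta$ on it. Let $\phi\geq0$ be a smooth function with compact support
in this disc, equal to $1$ on $B(z,\eta/2)$, with
$|\Delta\phi|\leq C\eta^{-2}$. The mean value inequality for the subharmonic
function $Ee^{Ar^2}$ gives
\begin{equation*}
 E(z)\leq\frac C{\eta^2}\int_{B(z,\eta/2)}E
 \leq\frac C{\eta^2}\int\phi\,\Delta r^2
 =\frac C{\eta^2}\int r^2\Delta\phi\leq C. \qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{L.C1}
The map $X$ is of class $C^1$ up to the interval $(-\frac14,\frac14)$. On this
interval
\begin{equation*}
 x=y=t_\eta=0,\qquad y_\eta>0,\qquad t_\xi\neq0 .
\end{equation*}
\end{lemma}

\begin{proof}
By Lemmas \ref{L.Laplace} and \ref{L.Lipschitz}, $X$ is Lipschitz on
$B_{1/4}^+$ and $\Delta x$ is bounded there. Extend $\Delta x$ to a function on
$\{|z|<\frac14\}$ which is odd in $\eta$. Its Newtonian potential $w$ is $C^1$
and odd in $\eta$. Then $x-w$ is harmonic in $B_{1/4}^+$ and vanishes on the
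interval, so it extends by the Schwarz principle for harmonic functions. Thus
$x$ is $C^1$ up to the interval, and so is $y$ for the same reason.

The same two lemmas give $\Delta y\leq C(y+|\nabla y|)$. Since $y$ is positive
in $B_{1/4}^+$ and zero on the interval, the Hopf boundary point lemma
\cite[Lemma 3.4]{G-T} yields $y_\eta>0$ on the interval.

Conformality means that $g(X_z,X_z)=0$. As $X_z$ is bounded and $g$ differs
from the Euclidean metric by $O(r)$, we get $x_z^2+y_z^2+t_z^2=O(r)$. On the
interval $x_\xi=y_\xi=0$. So at any point $\xi_0$ of the interval
\begin{equation*}
 \lim_{z\to\xi_0}t_z^2=\tfrac14\big(x_\eta^2+y_\eta^2\big)(\xi_0)>0 .
\end{equation*}
Small half discs centered at $\xi_0$ are connected, so $t_z$ itself has a limit
at $\xi_0$, and this limit is real and nonzero. Hence $t$ is $C^1$ up to the
interval, with $t_\eta=0$ and $t_\xi\neq0$.
\end{proof}

\noindent\textbf{End of the proof of the proposition.}
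The formula $X(\bar z)=I_L(X(z))$ extends $x$ and $y$ as odd functions of
$\eta$, and $t$ as an even one. By Lemma \ref{L.C1} the extension is a $C^1$
immersion of $\{|z|<\frac14\}$ which sends the real axis into $L$. Since $I_L$
is an isometry, it is conformal and minimal off the real axis. There it solves
the harmonic map system
\begin{equation*}
 \Delta X^k=-\sum_{i,j}\Gamma^k_{ij}(X)\,\nabla X^i\cdot\nabla X^j,
\end{equation*}
where $\Gamma^k_{ij}$ are the Christoffel symbols of $g$. Because $X$ is $C^1$,
the system holds across the real axis in the sense of distributions. Its right
hand side is continuous, so $X\in C^{1,\alpha}$ for all $\alpha<1$, and
interior Schauder theory then gives $X\in C^\infty$. Thus $X$ is a smooth
conformal minimal immersion. Finally $t_\xi\neq0$ on the real axis, which gives
the strict monotonicity along $J$. \qed

\end{document}
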